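# Regular vectors via quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zellner's automatic smoothness theorem for continuous unitary representations of locally convex Lie groups. The Trotter property makes semibounded generators add as quadratic forms, and this leads to an explicit formula for the derived representation. The argument needs neither a commutator theorem nor the subalgebras in Zellner's hypotheses. It therefore also proves his smoothness conjecture for locally exponential groups. The same formula gives a short proof of his theorem on analytic vectors for Banach–Lie groups.

**Mathematics Subject Classification.** Primary 22E65; Secondary 22E45, 47D03

**Keywords.** infinite-dimensional Lie group, semibounded representation, smooth vector, analytic vector, Trotter product, quadratic form

## 1. Introduction

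Let $G$ be a locally convex Lie group with Lie algebra $\mathfrak g$ and a smooth exponential map (see [6] for background). Consider a strongly continuous unitary representation $\pi$ of $G$ on a Hilbert space $\mathcal H\ne\{0\}$. The vectors with smooth orbit map form a subspace $\mathcal H^\infty$, and $\pi$ is *smooth* when this subspace is dense. Stone's Theorem provides self-adjoint operators $A(x)$ with
$$\pi(\exp tx)=e^{itA(x)},\qquad \overline{\mathrm d\pi}(x):=iA(x)\qquad(x\in\mathfrak g).$$
Put $s_\pi(x):=-\inf\operatorname{Spec}A(x)$, and let $W_\pi$ be the set of points near which $s_\pi$ is bounded. A smooth representation with $W_\pi\neq\emptyset$ is *semibounded*.

The main theorem of Zellner's paper [12, Thm. 2.9] concerns the following situation. There are integral subgroups $H_j\subset G$ on which $\pi$ is smooth, their Lie algebras $\mathfrak h_j$ span a dense subspace $\mathfrak h\subset\mathfrak g$, and $s_\pi|_{\mathfrak h}$ is bounded near a point $x_0\in\bigcap_j\mathfrak h_j$. The conclusions are (a) and (b) of Theorem 2.5 below. Zellner's proof applies a theorem of Neeb, Salmasian and Zellner [9, Thm. 3.4] to each $H_j$. It then uses Nelson's Commutator Theorem to show that finite sums of generators are essentially self-adjoint, and identifies their closures by Trotter's theorem. Finally it repeats the argument of [9] on $\mathfrak h$ and extends the result to $\mathfrak g$.

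In Section 2 we obtain the same conclusions using only the bound on $s_\pi|_{\mathfrak h}$. The quadratic form of $A(x)$ turns out to be an affine function of $x$ near $x_0$. After normalizing by $N=A(x_0)+c\ge 1$, we get a linear map $K:\mathfrak g\to B(\mathcal H)$ into the *bounded* operators, and
$$A(y)=N^{1/2}K(y)N^{1/2}\quad\text{on the smooth vectors of }N.$$
The theorem can be read off from this formula. Beyond calculus on Lie groups, the proof uses only the Spectral Theorem and the Poisson formula. In Section 3 the formula yields the second main result of [12], the existence of analytic vectors. Zellner derived that result from a local holomorphic extension of $\pi$, generalizing work of Merigon and Neeb [5].

Several ingredients are classical. Lemma 2.2 is a converse to Trotter's theorem of the kind studied by Chernoff [2]; for group representations see [1] and [8, Sect. 2]. Lemma 2.3 can be deduced from Kato's product formula [4] by the usual passage between real and imaginary time (cf. [3]). We prove both lemmas directly. The idea of placing a form between two factors $N^{-1/2}$ and commuting $N$ through it comes from Nelson [11], whose theorem was applied to semibounded representations in [9]. The estimate in Section 3 is a form of Nelson's analytic domination [10].

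## 2. Smooth vectors

For a self-adjoint operator $A$ we write $\mathcal D^\infty(A)=\bigcap_k\mathcal D(A^k)$. As in [12], $\mathcal D_c^\infty(\mathfrak g)$ consists of the vectors $v$ for which all products
$$\overline{\mathrm d\pi}(x_1)\cdots\overline{\mathrm d\pi}(x_k)v,\qquad k\in\mathbb N,$$
are defined and are continuous $k$-linear functions of $(x_1,\dots,x_k)\in\mathfrak g^k$.

### 2.1. Product formulas

**Definition 2.1.** Self-adjoint operators $(A,B,C)$ form a *Trotter triple* if
$$\big(e^{itA/n}e^{itB/n}\big)^n\to e^{itC}\quad\text{strongly, for every }t\in\mathbb R.$$
In that case $(A+a,\,B+b,\,C+a+b)$ is also a Trotter triple for all $a,b\in\mathbb R$.

**Lemma 2.2.** *If $(A,B,C)$ is a Trotter triple and $\mathcal D(A)\cap\mathcal D(B)$ is dense, then $C$ extends $A+B$.*

*Proof.* Let $v\in\mathcal D(A)\cap\mathcal D(B)$. Every unitary $V$ satisfies $\|V^nv-v\|\le n\|Vv-v\|$. Taking $V=e^{itA/n}e^{itB/n}$ and letting $n\to\infty$ gives
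$$\|e^{itC}v-v\|\le|t|\,\|(A+B)v\|.$$
By the Spectral Theorem and Fatou's Lemma, $v\in\mathcal D(C)$ and $\|Cv\|\le\|(A+B)v\|$. Apply this to $(A+a,B,C+a)$ and square:
$$\|Cv\|^2+2a\langle Cv,v\rangle\le\|(A+B)v\|^2+2a\langle(A+B)v,v\rangle\qquad(a\in\mathbb R).$$
Hence $\langle Cv,v\rangle=\langle(A+B)v,v\rangle$. Polarization and density finish the proof. □

For $A\ge0$ put $q_A(v):=\|A^{1/2}v\|^2$, with the value $\infty$ if $v\notin\mathcal D(A^{1/2})$. The bounded forms
$$q_A^s(v):=s^{-1}\langle(1-e^{-sA})v,v\rangle$$
increase to $q_A$ as $s\downarrow0$. Consequently $q_A$ is lower semicontinuous, and
$$\liminf_n q_A^{s_n}(v_n)\ge q_A(v)\quad\text{whenever }v_n\to v,\ s_n\to0.\tag{1}$$

**Lemma 2.3.** *If $(A,B,C)$ is a Trotter triple of non-negative operators, then $q_C=q_A+q_B$ on all of $\mathcal H$.*

*Proof.* The contractions $T_n(z):=(e^{izA/2n}e^{izB/n}e^{izA/2n})^n$ are strongly continuous for $\operatorname{Im}z\ge0$ and holomorphic for $\operatorname{Im}z>0$. The same holds for $e^{izC}$. For real $z$,
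$$T_n(z)=e^{-izA/2n}\big(e^{izA/n}e^{izB/n}\big)^ne^{izA/2n}\to e^{izC}\quad\text{strongly}.$$
The Poisson formula and dominated convergence extend this convergence to $z=it$. With $F_s:=e^{-sA/2}e^{-sB}e^{-sA/2}$, this means that $F_{t/n}^n\to e^{-tC}$ strongly for $t>0$.

We have $0\le F_s\le1$ and
$$r_s(v):=s^{-1}\langle(1-F_s)v,v\rangle=q_A^s(v)+q_B^s(e^{-sA/2}v).$$
We claim that
$$\limsup_{s\downarrow0}r_s(v)\le q_A(v)+q_B(v).\tag{2}$$
We may assume $q_A(v)<\infty$. Since $(q_B^s)^{1/2}$ is a seminorm bounded by $s^{-1/2}\|\cdot\|$,
$$q_B^s(e^{-sA/2}v)^{1/2}\le q_B(v)^{1/2}+s^{-1/2}\|e^{-sA/2}v-v\|.$$
The last term tends to $0$ by dominated convergence, because $s^{-1}(1-e^{-s\lambda/2})^2\le\min(\lambda/2,\,s\lambda^2/4)$ for $\lambda\ge0$. This proves (2).

Now fix $t>0$, put $s=t/2n$, and apply the inequalities
$$2n\lambda^{2n}(1-\lambda)\le1-\lambda^{2n}\le2n(1-\lambda)\qquad(0\le\lambda\le1)$$
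to the operator $F_s$. They give
$$r_s(F_s^nv)\le t^{-1}\langle(1-F_s^{2n})v,v\rangle\le r_s(v).$$
As $n\to\infty$, we have $F_s^n\to e^{-tC/2}$ and $F_s^{2n}\to e^{-tC}$ strongly. So (1) and (2) yield
$$(q_A+q_B)(e^{-tC/2}v)\le q_C^t(v)\le(q_A+q_B)(v).$$
Let $t\downarrow0$ and use the lower semicontinuity of $q_A+q_B$. □

### 2.2. Automatic smoothness

The group $G$ has the *Trotter property* if
$$\big(\exp(tx/n)\exp(ty/n)\big)^n\to\exp t(x+y)\qquad(x,y\in\mathfrak g),$$
locally uniformly in $t\in\mathbb R$. We only use its consequence that every $(A(x),A(y),A(x+y))$ is a Trotter triple, for which pointwise convergence suffices.

Locally exponential groups have this property [8, Prop. 3.5]. Indeed, for small $s$ we can write $\exp(sx)\exp(sy)=\exp\beta(s)$ with $\beta$ smooth, $\beta(0)=0$ and $\beta'(0)=x+y$. The product above then equals $\exp(n\beta(t/n))$.

**Lemma 2.4.** *The function $s_\pi$ is lower semicontinuous.*

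*Proof.* Write $f\in C_c^\infty(\mathbb R)$ as $f(\lambda)=\int\varphi(t)e^{it\lambda}\,dt$ with $\varphi$ integrable. Then
$$f(A(x))v=\int\varphi(t)\,\pi(\exp tx)v\,dt.$$
This is continuous in $x$, since $\pi(\exp tx)v$ is bounded and is continuous in $x$ locally uniformly in $t$. The inequality $s_\pi(x)\le c$ says that $f(A(x))=0$ for all $f$ supported in $(-\infty,-c)$. It therefore defines a closed set. □

**Theorem 2.5.** *Let $\pi:G\to\mathrm U(\mathcal H)$ be a continuous representation, $\mathfrak h\subset\mathfrak g$ a dense subspace, and $x_0\in\mathfrak h$ a point near which $s_\pi|_{\mathfrak h}$ is bounded. Then $x_0\in W_\pi$, and:*

(a) *If $G$ has the Trotter property, then $\mathcal D^\infty(\overline{\mathrm d\pi}(x_0))=\mathcal D_c^\infty(\mathfrak g)$.*

(b) *If $G$ is locally exponential, then $\pi$ is semibounded and $\mathcal H^\infty=\mathcal D^\infty(\overline{\mathrm d\pi}(x_0))$.*

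*Proof.* By Lemma 2.4, $s_\pi$ is locally bounded below, and an upper bound on a dense subset of an open set holds on the whole open set. Hence $x_0\in W_\pi$. Choose a continuous seminorm $p$ on $\mathfrak g$ and $c\in\mathbb R$ such that
$$N_y:=A(x_0+y)+c\ge1\quad\text{for }y\in U:=\{p<1\}.$$
Put $N:=N_0$ and $q_y:=q_{N_y}$. We equip the dense subspace $\mathcal D:=\mathcal D^\infty(N)=\mathcal D^\infty(\overline{\mathrm d\pi}(x_0))$ with the norms $\|N^kv\|$, $k\ge0$. From now on $G$ has the Trotter property.

*Step 1: The operators $K(y)$.* For $y,z\in U$ and $0<\lambda<1$, the operators $(\lambda N_y,\,(1-\lambda)N_z,\,N_{\lambda y+(1-\lambda)z})$ form a Trotter triple. By Lemma 2.3,
$$q_{\lambda y+(1-\lambda)z}=\lambda q_y+(1-\lambda)q_z.\tag{3}$$
In particular $q_y+q_{-y}=2q_0$, so $0\le q_y\le2q_0$. Choosing $\lambda$ with $p(y)<\lambda<1$, we also get $q_y=\lambda q_{y/\lambda}+(1-\lambda)q_0\ge(1-\lambda)q_0$. Thus $\mathcal D(N_y^{1/2})=\mathcal D(N^{1/2})$, and there is a unique self-adjoint contraction $K(y)$ with
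$$q_y(v)=\big\langle(1+K(y))N^{1/2}v,\,N^{1/2}v\big\rangle,\qquad v\in\mathcal D(N^{1/2}).\tag{4}$$
By (3), $K$ is affine on $U$, and $K(0)=0$. It therefore extends to a linear map $K:\mathfrak g\to B(\mathcal H)$ with $\|K(y)\|\le p(y)$.

*Step 2: $K(y)$ preserves $\mathcal D$.* Put $y_t:=\operatorname{Ad}(\exp tx_0)y$. Since $\operatorname{Ad}(\exp tx_0)$ fixes $x_0$, we have $e^{itN}N_ye^{-itN}=N_{y_t}$ whenever $y,y_t\in U$. For such $y$, (4) gives
$$e^{itN}K(y)=K(y_t)e^{itN}.\tag{5}$$
For fixed $t$ these $y$ form a $0$-neighborhood, so by linearity (5) holds for all $y\in\mathfrak g$.

Apply (5) to $v\in\mathcal D(N)$. The right side is differentiable at $t=0$, so $K(y)v\in\mathcal D(N)$ and
$$NK(y)v=K(y)Nv-iK([x_0,y])v.$$
By induction, $K(y)\mathcal D\subset\mathcal D$, and for $v\in\mathcal D$
$$N^kK(y)v=\sum_{j=0}^k\binom kj(-i)^jK\big((\operatorname{ad}x_0)^jy\big)N^{k-j}v.$$
Together with $\|K(y)\|\le p(y)$, this shows that $(y,v)\mapsto K(y)v$ is continuous from $\mathfrak g\times\mathcal D$ to $\mathcal D$. Since $N^{1/2}$ acts continuously on $\mathcal D$, the bilinear map
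$$\mathfrak g\times\mathcal D\to\mathcal D,\qquad(y,v)\mapsto L(y)v:=N^{1/2}K(y)N^{1/2}v$$
is continuous as well.

*Step 3: $A(y)$ extends $L(y)$.* Let $y\in U$ and $v\in\mathcal D$. Polarizing (4) gives
$$\langle N_y^{1/2}v,N_y^{1/2}w\rangle=\langle Nv+L(y)v,w\rangle\quad\text{for all }w\in\mathcal D(N_y^{1/2}).$$
As $N_y^{1/2}$ is self-adjoint, it follows that $v\in\mathcal D(N_y)$ and $N_yv=Nv+L(y)v$. Lemma 2.2, applied to the Trotter triple $(N_y,-N,A(y))$, now shows that $v\in\mathcal D(A(y))$ and
$$A(y)v=L(y)v.\tag{6}$$
By homogeneity, (6) holds for all $y\in\mathfrak g$.

Steps 2 and 3 give $\mathcal D\subset\mathcal D_c^\infty(\mathfrak g)$. The opposite inclusion holds by definition, so (a) is proved.

*Step 4: Smoothness.* This is the standard final step, cf. [7, Lem. 3.4]. Let $G$ be locally exponential, and consider the continuous map
$$\Phi:G\times\mathcal D\to\mathcal H,\qquad\Phi(g,v)=\pi(g)v.$$
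A smooth curve through $g$ has the form $g\exp\beta(t)$ for small $t$, with $\beta$ smooth and $\beta(0)=0$. Its tangent vector is the left translate $g.y$ of $y:=\beta'(0)$. By (6), for $v\in\mathcal D$,
$$\frac{\pi(\exp\beta(t))v-v}{t}=i\int_0^1\pi(\exp s\beta(t))\,L\big(\beta(t)/t\big)v\,ds\ \longrightarrow\ iL(y)v\qquad(t\to0).$$
So $\Phi$ has the directional derivatives
$$d\Phi(g,v)(g.y,w)=\Phi\big(g,\,iL(y)v+w\big).$$
Continuous bilinear maps are smooth, so this identity shows that $\Phi$ is $C^{k+1}$ whenever it is $C^k$, for every $k\ge0$. Hence $\Phi$ is smooth and $\mathcal D\subset\mathcal H^\infty$. The inclusion $\mathcal H^\infty\subset\mathcal D$ is clear. Since $\mathcal D$ is dense and $x_0\in W_\pi$, we obtain (b). □

**Remark 2.6.** (a) With $\mathfrak h=\operatorname{span}_j\mathfrak h_j$, Theorem 2.5 contains [12, Thm. 2.9]. It can therefore replace that theorem in the applications to oscillator groups, loop groups and the Virasoro group in [12, Sects. 2.2–2.4].

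(b) Zellner conjectured that every continuous representation with $W_\pi\ne\emptyset$ is smooth [12, Conj. 4.1]. Taking $\mathfrak h=\mathfrak g$ proves this for locally exponential groups. The conjecture also follows for $R$-regular Fréchet–Lie groups, since these have the Trotter property and satisfy $\mathcal D_c^\infty(\mathfrak g)=\mathcal H^\infty$ [12, Rem. 2.5, Prop. 2.3].

## 3. Analytic vectors

Now let $G$ be a Banach–Lie group and $x_0\in W_\pi$. Since $G$ is locally exponential, Theorem 2.5 applies, and we keep the notation of its proof. We extend $K$ and $L$ complex-linearly to the Banach space $\mathfrak g_{\mathbb C}$.

**Lemma 3.1.** *For every $\tau>0$ there is $\kappa>0$ such that*
$$\|A(y_1)\cdots A(y_n)e^{-\tau N}\|\le n!\,\kappa^n\|y_1\|\cdots\|y_n\|\qquad(n\in\mathbb N,\ y_1,\dots,y_n\in\mathfrak g).$$

*Proof.* For $z\in\mathfrak g_{\mathbb C}$ and real $t$, (5) reads $e^{itN}K(z)=K(e^{t\operatorname{ad}x_0}z)e^{itN}$. Both sides are strongly continuous for $\operatorname{Im}t\ge0$ and holomorphic for $\operatorname{Im}t>0$, so the identity persists for $t=is$, $s>0$. Hence
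$$L(z)e^{-sN}=e^{-sN}L(e^{-is\operatorname{ad}x_0}z)\quad\text{on }\mathcal D.$$
We use this relation to distribute $e^{-\tau N}$ evenly over the $n$ factors. Put
$$\varepsilon:=\tau/n,\qquad S:=N^{1/2}e^{-\varepsilon N/2},\qquad z_k:=e^{-i(k-\frac12)\varepsilon\operatorname{ad}x_0}y_k.$$
Since $e^{-\varepsilon N/2}\mathcal H\subset\mathcal D$, we obtain on all of $\mathcal H$
$$A(y_1)\cdots A(y_n)e^{-\tau N}=\prod_{k=1}^ne^{-\varepsilon N/2}L(z_k)e^{-\varepsilon N/2}=\prod_{k=1}^nSK(z_k)S.$$
Here $\|S\|^2\le\sup_{\lambda\ge0}\lambda e^{-\varepsilon\lambda}=n/(e\tau)$ and $\|z_k\|\le e^{\tau\|\operatorname{ad}x_0\|}\|y_k\|$. As $(n/e)^n\le n!$, any $\kappa\ge\tau^{-1}\|K\|e^{\tau\|\operatorname{ad}x_0\|}$ will do. □

For $\tau=1$ the next theorem is [12, Thm. 3.7].

**Theorem 3.2.** *Let $\pi$ be a continuous unitary representation of a Banach–Lie group $G$, and let $x_0\in W_\pi$ and $\tau>0$. Then*
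$$G\to B(\mathcal H),\qquad g\mapsto\pi(g)e^{i\tau\overline{\mathrm d\pi}(x_0)}$$
*is analytic for the operator norm. In particular, the analytic vectors of $\pi$ are dense.*

*Proof.* The operator $e^{i\tau\overline{\mathrm d\pi}(x_0)}$ equals $e^{\tau c}e^{-\tau N}$. Apply Taylor's formula to $t\mapsto e^{itA(y)}e^{-\tau N}v$. By Lemma 3.1, the remainder of order $n$ at $t=1$ has norm at most $(\kappa\|y\|)^n\|v\|$. Thus, for $g\in G$ and $\|y\|<1/\kappa$,
$$\pi(g\exp y)e^{-\tau N}=\sum_{n=0}^\infty\frac{i^n}{n!}\,\pi(g)A(y)^ne^{-\tau N}.$$
This is a power series in $y$ whose $n$-linear coefficients have norm at most $\kappa^n$. Near $0$ the maps $y\mapsto g\exp y$ are analytic parametrizations of $G$, which proves the first claim. The range of $e^{-\tau N}$ is dense and consists of analytic vectors. □

**Remark 3.3.** By the Spectral Theorem, the analytic vectors of the single operator $\overline{\mathrm d\pi}(x_0)$ form the space $\bigcup_{\tau>0}e^{-\tau N}\mathcal H$. By Theorem 3.2 and Lemma 3.1, each such vector $v$ is analytic for $\pi$ and satisfies $\sum_n\|A(y)^nv\|/n!<\infty$ for all small $y$. Conversely, either property makes $v$ analytic for $\overline{\mathrm d\pi}(x_0)$. This solves [12, Problem 4.2] for Banach–Lie groups.

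## 4. Open problems

For groups that are neither locally exponential nor $R$-regular, we have not settled [12, Conj. 4.1]. Under the Trotter property, Theorem 2.5(a) reduces it to the following question.

**Problem 4.1.** *If $G$ has the Trotter property and $W_\pi\ne\emptyset$, is every vector in $\mathcal D_c^\infty(\mathfrak g)$ smooth?*

Section 3 relies on the entire function $t\mapsto e^{t\operatorname{ad}x_0}$, which need not exist outside the Banach setting. The general case of [12, Problem 4.2] is not addressed here.

## References

[1] I. Beltiţă and D. Beltiţă, *On differentiability of vectors in Lie group representations*, arXiv:1102.3657.

[2] P. R. Chernoff, *Product formulas, nonlinear semigroups, and addition of unbounded operators*, Mem. Amer. Math. Soc. 140 (1974).

[3] P. Exner and H. Neidhardt, *Trotter–Kato product formula for unitary groups*, WIAS Preprint 1428 (2009).

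[4] T. Kato, *Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups*, in: Topics in Functional Analysis, Academic Press, 1978, 185–195.

[5] S. Merigon and K.-H. Neeb, *Analytic extension techniques for unitary representations of Banach–Lie groups*, arXiv:1102.0213.

[6] K.-H. Neeb, *Towards a Lie theory of locally convex groups*, Jpn. J. Math. 1 (2006), 291–468.

[7] K.-H. Neeb, *On differentiable vectors for representations of infinite dimensional Lie groups*, J. Funct. Anal. 259 (2010), 2814–2855.

[8] K.-H. Neeb and H. Salmasian, *Differentiable vectors and unitary representations of Fréchet–Lie supergroups*, arXiv:1208.2639.

[9] K.-H. Neeb, H. Salmasian and C. Zellner, *Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups*, arXiv:1505.02659.

[10] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959), 572–615.

[11] E. Nelson, *Time-ordered operator products of sharp-time quadratic forms*, J. Funct. Anal. 11 (1972), 211–219.

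[12] C. Zellner, *On the existence of regular vectors*, in: Representation Theory – Current Trends and Perspectives, EMS, 2017; arXiv:1510.08727.
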